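\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fraisse}{Fra\"{\i}ss\'{e}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Fm}{\mathbf{F}_{\max}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\re}{\mathord{\upharpoonright}}

\begin{document}

\title[Big Ramsey degrees in inverse limit structures]{Big Ramsey degrees in universal inverse limit structures from one idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dobrinen and Wang proved that the universal inverse limit structures of a Ramsey class of finite ordered binary relational structures have finite big Ramsey degrees for Baire-measurable colorings. We give a short proof that needs neither the Halpern--L\"auchli theorem nor topological Ramsey spaces. A single idempotent in a compact semigroup guides one recursion, which handles all types at once. We also determine the exact degrees for every such class.
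\end{abstract}

\maketitle

\section{Introduction}

Structural Ramsey theory studies colorings of the set $\binom{B}{A}$ of copies of a structure $A$ inside a structure $B$. A class $\K$ of finite structures has the \emph{Ramsey property} if for all $A,B\in\K$ and $r<\omega$ there is $C\in\K$ such that each $r$-coloring of $\binom{C}{A}$ is constant on $\binom{B'}{A}$ for some $B'\in\binom{C}{B}$. Examples are the linearly ordered members of a free amalgamation class, the ordered tournaments, and the partial orders with a linear extension \cite{AH,NR77,NR83,PTW}.

In an infinite structure $G$, one color is usually too much to ask for. The \emph{big Ramsey degree} of a finite structure $H$ in $G$ is the least $d$ such that every finite coloring of $\binom{G}{H}$ takes at most $d$ values on the copies of $H$ in some copy of $G$. These numbers were found for the rationals by Devlin \cite{De}, and for the Rado graph by Laflamme, Sauer and Vuksanovic \cite{LSV}. When $G$ is a compact space, one considers Baire-measurable colorings and closed copies of $G$, as we do throughout. The model result was conjectured by Galvin.

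\begin{theorem}[Blass \cite{Bl}]\label{thm.Blass}
If the $n$-element subsets of a perfect set $P\subseteq\mathbb{R}$ are colored continuously with finitely many colors, then at most $(n-1)!$ colors occur on some perfect subset of $P$.
\end{theorem}

Blass used the Halpern--L\"auchli theorem \cite{HL}, and Todor\v{c}evi\'c \cite{To} gave a proof from Milliken's theorem. Recently Ma\v{s}ulovi\'c \cite{Ma} derived a version with a weaker bound from the dual Ramsey theorem of Carlson and Simpson.

Huber, Geschke and Kojman \cite{HGK} proved that universal inverse limits of finite ordered graphs have finite big Ramsey degrees. Zheng \cite{Zh} reproved their key step by constructing a topological Ramsey space for each type. Dobrinen and Wang extended her construction and obtained the next theorem. The structure $\Fm$ and the other terms are defined in Sections \ref{sec.classes} and \ref{sec.types}.

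\begin{theorem}[{Dobrinen--Wang \cite[Theorem 1.7]{DW}}]\label{thm.finite}
Let $\K$ be a \Fraisse\ class with the Ramsey property in a finite ordered binary relational signature. Let $H\in\K$, and let $T(H)<\omega$ be the number of types of copies of $H$ in $\Fm$. If $G$ is a universal inverse limit structure and $c$ is a finite Baire-measurable coloring of $\binom{G}{H}$, then $G$ contains a closed copy $G'$ of $\Fm$ such that $c$ takes at most $T(H)$ values on $\binom{G'}{H}$. If $G$ is built from $\K$, then $G'$ can instead be taken to be a closed copy of $G$.
\end{theorem}

The hypothesis that $G$ is built from $\K$ is tacit in \cite{DW}. Remark \ref{rem.built} shows that the last sentence is false without it.

The proof in \cite{DW} derives a pigeonhole principle from the Halpern--L\"auchli theorem, applies the abstract Ellentuck theorem, and iterates over the types. The proof given here does none of these things, and the only partition theorem it uses is the assumed Ramsey property of $\K$. That property provides ultrafilters which describe a typical step in the growth of a finite tree. Systems of such ultrafilters form a compact semigroup. For an idempotent system, a step without splitting is absorbed by the step after it. So if a tree is grown by typical steps, the color of a finite set of branches depends only on the steps at which the set splits, that is, on its type.

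We also obtain the exact degrees.

\begin{theorem}\label{thm.exact}
Let $\K$ and $H$ be as above, and let $G$ be a universal inverse limit structure built from $\K$. The big Ramsey degree of $H$ in $G$ is the number of essential types of copies of $H$. If $G\subseteq\Fm$, then each of these types occurs in every closed copy of $G$. The essential types are exactly the skew types when $\K$ is one of the following:
\begin{enumerate}
\item the class of all linear orderings of the members of a free amalgamation class in which some relation is not always empty;
\item the class of finite ordered tournaments;
\item the class of finite partial orders with a linear extension.
\end{enumerate}
\end{theorem}

Cases (1)--(3) are \cite[Theorem 1.8]{DW}. That statement does not mention skewness or the nonempty relation, but both are needed (Remark \ref{rem.exact}). The general formula settles the problem left open in \cite[Remark 6.11]{DW}.

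Several ingredients are borrowed. The use of idempotent ultrafilters is due to Galvin and Glazer, and families of ultrafilters linked by homomorphisms appear in proofs of the Hales--Jewett and Gowers theorems (see \cite{BBH} and \cite[Chapter 2]{To}). The ultrafilter $\U$ in Lemma \ref{lem.coherent} is a form of the Kechris--Pestov--Todor\v{c}evi\'c correspondence \cite{KPT,Zu}. Lemma \ref{lem.Baire} is Mycielski's argument \cite{My}, and corresponds to \cite[Lemma 3.8]{HGK} and \cite[Lemmas 5.5 and 5.7]{DW}. The idea of enlarging a structure so that it must split at a single node comes from \cite[Section 6]{DW}. The new ingredient is the semigroup of Section \ref{sec.ultra}.

\section{Ordered binary \Fraisse\ classes and their inverse limit structures}\label{sec.classes}

Fix a signature consisting of a linear order $<$ and finitely many binary relations. As in \cite[Definitions 2.4 and 5.1]{DW}, relations hold only between distinct points, so partial orders are taken to be strict. A pair $(x,y)$ of distinct points is \emph{related as} a pair $(a,b)$ if $x\mapsto a$, $y\mapsto b$ is an isomorphism.

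Fix also a \Fraisse\ class $\K$ with the Ramsey property, and let $\bK$ be its \Fraisse\ limit. Thus the finite substructures of $\bK$ are, up to isomorphism, the members of $\K$, and each isomorphism between two of them extends to an automorphism of $\bK$. We take the universe of $\bK$ to be $\omega$, although its order need not be the usual one. Let $\bK_l$ be the substructure on $\{0,\dots,l\}$.

\begin{definition}
Let $\Tm=\{t\in\omega^{<\omega}: t(i)\le i\text{ for all }i<|t|\}$, and let $\Tm(l)$ be its set of nodes of length $l$. Two distinct nodes of the same length, or two distinct infinite branches, are related (order included) as their first differing entries are related in $\bK$. The resulting structure on the infinite branches is $\Fm$.
\end{definition}

Up to relabeling of successors, this is the structure $\Fm$ of \cite{DW}. The immediate successors of a node of length $l$ form a copy of $\bK_l$. We shall rely on a simple observation: \emph{$\Tm$ is closed under concatenation, and adding a common prefix does not change how two nodes are related.}

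A nonempty subset $I$ of a structure is a \emph{block} if $(x,y)$ is related as $(x,z)$ whenever $x\notin I$ and $y,z\in I$. Blocks are convex, and a nonempty intersection of two blocks is a block. If $I$ and $J$ are disjoint blocks, then all pairs in $I\times J$ are related in the same way.

\begin{definition}
An \emph{inverse limit structure} is a structure $G$ whose order topology is compact and metrizable, and in which any two points are separated by a finite partition into clopen blocks. It is \emph{universal} if every nonempty open set contains a copy of every member of $\K$. It is \emph{built from $\K$} if each of its finite substructures embeds into $\Fm$.
\end{definition}

The universal structures are those of \cite[Definition 5.1]{DW}, where they are realized as sets of reals. The structure $\Fm$ is universal, and its \emph{cones} $[t]=\{x:t\subseteq x\}$ form a base of clopen blocks. Closed substructures of $\Fm$ are built from $\K$, and so is every inverse limit structure whose finite substructures lie in $\K$.

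In any inverse limit structure $G$, countably many partitions suffice to separate all pairs, by the Lindel\"of property. Taking common refinements gives finite partitions $\mathcal{P}_0=\{G\},\mathcal{P}_1,\dots$ into clopen blocks, each refining the previous one, which together separate points. By compactness, the clopen blocks form a base.

\begin{lemma}\label{lem.embed}
An inverse limit structure $G$ built from $\K$ embeds continuously into $\Fm$.
\end{lemma}

\begin{proof}
Given $I\in\mathcal{P}_j$, pick a point in each $J\in\mathcal{P}_{j+1}$ contained in $I$. These points embed into $\Fm$, hence into some level $\Tm(l)$ with $l>0$. Let $t_J$ be the node assigned to the point of $J$. Map $x\in G$ to the concatenation $t_{J_1}t_{J_2}\cdots$, where $x\in J_j\in\mathcal{P}_j$. This map is continuous. If $x$ and $y$ are first separated by blocks $J$ and $J'$, then both $(x,y)$ and its image are related as $(t_J,t_{J'})$.
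\end{proof}

We identify a finite subset of an ordered structure with its increasing enumeration. The set $[G]^n$ of $n$-element subsets is then an open subspace of $G^n$, and $\binom{G}{H}$ is clopen in $[G]^{|H|}$. A finite coloring is \emph{Baire-measurable} if each color class has the property of Baire.

\section{Shapes and types}\label{sec.types}

\begin{definition}
A \emph{shape} of \emph{width} $m\ge1$ is a sequence $\sigma=(A_1,\dots,A_m)$ of members of $\K$, each taken up to isomorphism. Its \emph{points} are those of the disjoint union of the $A_i$, listed first by $i$ and then by the order of $A_i$. Their number is $|\sigma|$. The shape is \emph{trivial} if every $A_i$ is a single point.
\end{definition}

For nonempty $Y\subseteq\Tm(l+1)$, let $Y^-=\{t_1<\dots<t_m\}$ be the set of immediate predecessors of members of $Y$. Put $\sigma(Y)=(A_1,\dots,A_m)$, where $A_i$ is the structure formed by the successors of $t_i$ in $Y$. For $Z\subseteq\Fm$, write $Z\re l=\{x\re l:x\in Z\}$.

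\begin{definition}
The \emph{type} of a nonempty finite set $Z\subseteq\Fm$ is the sequence $\sigma(Z\re1),\sigma(Z\re2),\dots$ with its trivial terms deleted. A type is \emph{skew} if each of its shapes has exactly one entry with more than one point.
\end{definition}

The type records, for each splitting level in turn, which branches separate there and how they are related. So two sets have the same type exactly when some isomorphism between them preserves all comparisons between lengths of meets. This is the definition used in \cite{HGK,DW}. The type of an $n$-element set consists of fewer than $n$ shapes, each with at most $n$ points, so there are finitely many such types. The type is a locally constant function on $[\Fm]^n$.

\begin{example}\label{ex.types}
Let $\K$ be the class of ordered graphs, and let $E_j$ be the edgeless graph on $j$ vertices. The copies of $E_3$ have three types:
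\[
\big((E_3)\big),\qquad \big((E_2),(E_2,E_1)\big),\qquad \big((E_2),(E_1,E_2)\big).
\]
The type $\big((E_2),(E_2,E_2)\big)$ of a copy of $E_4$ is not skew.
\end{example}

\section{Idempotent systems of ultrafilters}\label{sec.ultra}

In this section we describe one step in the growth of a finite tree, and decide which steps are typical. Let $W_m$ be the set of $m$-tuples of nodes of $\Tm$ of a common length, with repetitions allowed.

\begin{definition}
Let $\sigma=(A_1,\dots,A_m)$. A \emph{$\sigma$-fan} is a tuple $u\in W_{|\sigma|}$, indexed by the points of $\sigma$, which embeds each $A_i$ into the set of immediate successors of some node. For $w=(w_1,\dots,w_m)\in W_m$, let $wu$ be the $\sigma$-fan obtained by prefixing $w_i$ to the nodes indexed by $A_i$, for each $i$.
\end{definition}

We write simply $m$ for the trivial shape of width $m$. An $m$-fan is just a member of $W_m$ whose nodes have positive length.

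Let $Y$ be a nonempty set of points of $\sigma$, and put $Y^-=\{i:Y\cap A_i\ne\emptyset\}$. The structures $Y\cap A_i$ for $i\in Y^-$ form a shape $\sigma_Y$, and the restriction $u_Y$ of a $\sigma$-fan $u$ to $Y$ is a $\sigma_Y$-fan. For $v,w\in W_m$ we have
\begin{equation}\label{eq.rules}
(wv)u=w(vu)\qquad\text{and}\qquad (wu)_Y=w_{Y^-}\,u_Y,
\end{equation}
where $wv$ is the coordinatewise concatenation.

If $\U$ is an ultrafilter on a set and $\chi$ is a finite coloring of that set, then $\lim_{x\to\U}\chi(x)$ denotes the color whose class belongs to $\U$. An ultrafilter is determined by these limits, and an iterated limit is again the limit along an ultrafilter.

\begin{definition}
A \emph{coherent system} $p$ assigns to each shape $\sigma$ an ultrafilter $p(\sigma)$ on the set of $\sigma$-fans, so that
\begin{equation}\label{eq.coherent}
\lim_{u\to p(\sigma)}\chi(u_Y)=\lim_{v\to p(\sigma_Y)}\chi(v)
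\end{equation}
for every nonempty set $Y$ of points of $\sigma$ and every finite coloring $\chi$ of the $\sigma_Y$-fans.
\end{definition}

The next lemma is the only place where the Ramsey property is used.

\begin{lemma}\label{lem.coherent}
There is a coherent system.
\end{lemma}

\begin{proof}
For isomorphic finite $B,B'\subseteq\bK$ and a finite coloring $\chi$ of $\binom{\bK}{B}$, consider the set
\[
\{\gamma\in\operatorname{Aut}(\bK):\chi(\gamma B)=\chi(\gamma B')\}.
\]
These sets have the finite intersection property. Indeed, given finitely many triples $(B,B',\chi)$, take a finite $C\subseteq\bK$ containing all the $B$ and $B'$. Applying the Ramsey property once for each triple gives a copy of $C$ in $\bK$ inside which each $\chi$ is constant, and this copy is $\gamma C$ for some automorphism $\gamma$. Let $\U$ be an ultrafilter on $\operatorname{Aut}(\bK)$ containing all these sets, and let $\V$ be a nonprincipal ultrafilter on $\omega$.

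Given $\sigma=(A_1,\dots,A_m)$, choose copies $B_i\subseteq\bK$ of the $A_i$. For large $l$, let $u_l(B_1,\dots,B_m)$ be the $\sigma$-fan that maps each $A_i$ onto $\{0^lb:b\in B_i\}$, where $0^l$ is a string of $l$ zeros. Define $p(\sigma)$ by
\[
\lim_{u\to p(\sigma)}\chi(u)=\lim_{\gamma_1\to\U}\cdots\lim_{\gamma_m\to\U}\ \lim_{l\to\V}\ \chi\big(u_l(\gamma_1B_1,\dots,\gamma_mB_m)\big).
\]
For fixed $\gamma_1,\dots,\gamma_{i-1}$, the expression under the $i$th limit is a finite coloring of the copy $\gamma_iB_i$. So, by the choice of $\U$, the result does not depend on which copies $B_i$ were chosen.

Now apply the formula to a coloring of the form $u\mapsto\chi(u_Y)$. The limits over $\gamma_i$ with $i\notin Y^-$ are vacuous, and each remaining $B_i$ matters only through its subset corresponding to $Y\cap A_i$. What is left is the formula defining $p(\sigma_Y)$. This proves \eqref{eq.coherent}.
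\end{proof}

We recall the Ellis--Numakura lemma (see \cite[Chapter 2]{To}) with its proof.

\begin{lemma}\label{lem.Ellis}
A nonempty compact Hausdorff semigroup in which every map $p\mapsto pq$ is continuous contains an idempotent.
\end{lemma}

\begin{proof}
By Zorn's lemma there is a minimal nonempty closed subsemigroup $M$. Let $q\in M$. The closed subsemigroup $Mq$ equals $M$. So the closed subsemigroup $\{p\in M:pq=q\}$ is nonempty, and it too equals $M$. Hence $qq=q$.
\end{proof}

\begin{theorem}\label{thm.idempotent}
There is a coherent system $p$ such that, for every shape $\sigma$ of width $m$ and every finite coloring $\chi$ of the $\sigma$-fans,
\[
\lim_{v\to p(m)}\ \lim_{u\to p(\sigma)}\chi(vu)=\lim_{u\to p(\sigma)}\chi(u).
\]
\end{theorem}

\begin{proof}
Each instance of \eqref{eq.coherent} is a clopen condition in the product, over all shapes $\sigma$, of the Stone spaces of ultrafilters on $\sigma$-fans. So the coherent systems form a compact Hausdorff space, which is nonempty by Lemma \ref{lem.coherent}. Define the product $pq$ of two coherent systems by
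\[
\lim_{u\to (pq)(\sigma)}\chi(u)=\lim_{v\to p(m)}\ \lim_{u\to q(\sigma)}\chi(vu),
\]
where $m$ is the width of $\sigma$. The system $pq$ is coherent, since \eqref{eq.rules} and \eqref{eq.coherent} give
\[
\lim_{v\to p(m)}\ \lim_{u\to q(\sigma)}\chi(v_{Y^-}u_Y)=\lim_{v\to p(|Y^-|)}\ \lim_{u\to q(\sigma_Y)}\chi(vu).
\]
The product is associative, since by \eqref{eq.rules} both $(pq)r$ and $p(qr)$ give $\chi$ the limit
\[
\lim_{w\to p(m)}\ \lim_{v\to q(m)}\ \lim_{u\to r(\sigma)}\chi(wvu).
\]
For fixed $q$, the limit of $\chi$ along $(pq)(\sigma)$ is the limit of a fixed finite coloring along $p(m)$. So $p\mapsto pq$ is continuous. Lemma \ref{lem.Ellis} yields $p$ with $pp=p$, which is the required identity.
\end{proof}

\section{Finite big Ramsey degrees for universal inverse limit structures}

We first turn a Baire-measurable coloring of $[G]^n$ into a coloring of tuples of nodes. We then make that coloring depend only on the type.

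\begin{lemma}\label{lem.Baire}
Let $G$ be a universal inverse limit structure, and let $c$ be a finite Baire-measurable coloring of $[G]^n$. There are a continuous embedding $\psi:\Fm\to G$ and a finite coloring $\chi_0$ of $W_n$ such that
\[
c(\psi[Z])=\chi_0(Z\re l)
\]
whenever $Z\in[\Fm]^n$ and $Z\re l$ has $n$ elements.
\end{lemma}

\begin{proof}
Each color class differs from an open set by a meager set. By the Baire category theorem, these open sets are disjoint and have dense union. So there are dense open sets $D_0\supseteq D_1\supseteq\cdots$ in $[G]^n$ and a locally constant coloring $c'$ of $D_0$ that agrees with $c$ on $\bigcap_lD_l$.

Fix a metric on $G$. We choose, level by level, clopen blocks $I_t$ $(t\in\Tm)$ of diameter at most $2^{-|t|}$ such that:
\begin{enumerate}
\item the blocks $I_{ta}$ $(a\le|t|)$ are disjoint subsets of $I_t$, and for $a\ne b$ the pairs in $I_{ta}\times I_{tb}$ are related as $(a,b)$;
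\item for $t_1<\dots<t_n$ in $\Tm(l)$, the box $I_{t_1}\times\dots\times I_{t_n}$ lies in $D_l$, and $c'$ is constant on it.
\end{enumerate}
To get (1), take a copy of $\bK_{|t|}$ in $I_t$ and surround its points by small disjoint clopen blocks. To get (2), go through the finitely many $n$-element subsets of the level and shrink the blocks involved. Shrinking preserves the conditions already met.

Let $\psi(x)$ be the point of $\bigcap_lI_{x\re l}$. This is a continuous embedding by (1). Let $\chi_0(t_1,\dots,t_n)$ be the constant value in (2), and let $\chi_0$ be $0$ on tuples that are not strictly increasing. If $Z\re l$ has $n$ elements, then $\psi[Z]\in D_j$ for all $j\ge l$. Hence $c(\psi[Z])=c'(\psi[Z])=\chi_0(Z\re l)$.
\end{proof}

\begin{theorem}\label{thm.canonical}
Let $G$ be a universal inverse limit structure, and let $c$ be a finite Baire-measurable coloring of $[G]^n$. There is a continuous embedding $e:\Fm\to G$ such that $c(e[Z])$ depends only on the type of $Z$.
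\end{theorem}

\begin{proof}
Take $\psi$ and $\chi_0$ from Lemma \ref{lem.Baire}, and $p$ from Theorem \ref{thm.idempotent}. For a shape $\sigma$ of width $m$ and a finite coloring $\chi$ of $W_{|\sigma|}$, define a coloring $P_\sigma\chi$ of $W_m$ by
\[
(P_\sigma\chi)(w)=\lim_{u\to p(\sigma)}\chi(wu).
\]
Theorem \ref{thm.idempotent}, applied to the coloring $u\mapsto\chi(wu)$, says that
\begin{equation}\label{eq.absorb}
P_mP_\sigma\chi=P_\sigma\chi .
\end{equation}

Let $\mathcal{C}$ be the family of all colorings $P_{\sigma_1}\cdots P_{\sigma_j}\chi_0$ $(j\ge0)$ that are defined. This family is finite. Indeed, by \eqref{eq.absorb} we may assume that $\sigma_1,\dots,\sigma_{j-1}$ are nontrivial. Each nontrivial shape lowers the number of arguments, so $j\le n$, and there are only finitely many shapes with at most $n$ points.

We now define $\varphi:\Tm\to\Tm$ level by level, starting with $\varphi(\emptyset)=\emptyset$. For a subset $Y$ of a level, write $\varphi(Y)$ for the tuple $(\varphi(t))_{t\in Y}$. Suppose that $w=\varphi(\Tm(l))$ has been defined and consists of nodes of a common length. Let
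\[
\rho=\sigma(\Tm(l+1))=(\bK_l,\dots,\bK_l).
\]
The points of $\rho$ are the nodes of $\Tm(l+1)$, and $\rho_Y=\sigma(Y)$ for each nonempty set $Y$ of them. We put $\varphi(\Tm(l+1))=wu$ for a suitable $\rho$-fan $u$, so that $\varphi(Y)=\varphi(Y^-)u_Y$ by \eqref{eq.rules}. Given $Y$ and a coloring $\chi\in\mathcal{C}$ of $W_{|Y|}$, coherence says that the set of $u$ for which
\begin{equation}\label{eq.step}
\chi(\varphi(Y))=(P_{\sigma(Y)}\chi)(\varphi(Y^-))
\end{equation}
belongs to $p(\rho)$. There are finitely many pairs $(Y,\chi)$, so we can choose $u$ satisfying \eqref{eq.step} for all of them.

By the definition of a fan, the nodes $\varphi(ta)$ $(a\le|t|)$ are immediate successors of one node extending $\varphi(t)$, and they are related as the entries $a$ are. Hence $x\mapsto\bigcup_l\varphi(x\re l)$ is a continuous embedding of $\Fm$ into itself. Let $e$ be this map followed by $\psi$.

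Given $Z\in[\Fm]^n$, let $N$ be least such that $Z\re N$ has $n$ elements. Lemma \ref{lem.Baire} and $N$ applications of \eqref{eq.step} give
\[
c(e[Z])=\chi_0(\varphi(Z\re N))=\big(P_{\sigma(Z\re1)}P_{\sigma(Z\re2)}\cdots P_{\sigma(Z\re N)}\chi_0\big)(\emptyset).
\]
If $N>0$, the last shape $\sigma(Z\re N)$ is nontrivial, so \eqref{eq.absorb} lets us delete all the trivial shapes. The sequence that remains is the type of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.finite}]
Extend $c$ to $[G]^{|H|}$ by giving one new color to the sets outside the clopen set $\binom{G}{H}$. Take $e$ from Theorem \ref{thm.canonical}, and let $G'=e[\Fm]$. This set is compact, hence closed, and $c$ takes at most $T(H)$ values on $\binom{G'}{H}$. If $G$ is built from $\K$, then $G'$ contains a closed copy of $G$ by Lemma \ref{lem.embed}.
\end{proof}

\begin{remark}\label{rem.built}
To get a copy of $G$ itself, universality alone is not enough. Let $\K$ be the class of edgeless ordered graphs. For $j\ge5$, fix an ordered $j$-cycle $C_j$, and let $G_j$ be the set $C_j^{\,\omega}$ with two sequences related as their first differing entries. Let $G$ consist of $G_5,\dots,G_{N+4}$ side by side, with no edges between them. Then $G$ is universal. An induced $j$-cycle in $G$ is connected, so it lies in some $G_i$. It has no blocks besides the singletons and itself, so it splits at a single node and embeds into $C_i$. This forces $i=j$. Thus every copy of $G$ meets all $N$ pieces, and no bound independent of $G$ holds even for colorings of points.
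\end{remark}

\section{Exact big Ramsey degrees for ordered binary Ramsey classes}

By Theorem \ref{thm.canonical}, it remains to decide which types can be avoided. We show that the essential types cannot be avoided, and that all the others can be avoided simultaneously.

\begin{definition}
A structure $A\in\K$ is \emph{tight} if it is a substructure of some $B\in\K$ in which every block containing two points of $A$ contains all of $A$. A type is \emph{essential} if it is skew and all entries of its shapes are tight.
\end{definition}

Substructures of tight structures are tight. A member of $\K$ whose only blocks are the singletons and itself is tight.

\begin{lemma}\label{lem.persist}
Every essential type occurs in every closed universal substructure $G$ of $\Fm$.
\end{lemma}

\begin{proof}
We use induction on the length of the type $(\sigma_1,\dots,\sigma_j)$. Single points have the empty type. For $j>0$, take $Z\subseteq G$ of type $(\sigma_1,\dots,\sigma_{j-1})$, and take $l$ with $|Z\re l|=|Z|$. Let the entry $A$ of $\sigma_j$ with more than one point be in position $i$, and let $z$ be the $i$th point of $Z$.

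Let $B\supseteq A$ witness that $A$ is tight. By universality we may assume that $B\subseteq G\cap[z\re l]$. Let $s$ be the longest common initial segment of the points of $A$. For each immediate successor $s'$ of $s$, the set $B\cap[s']$ is empty or is a block of $B$ that does not contain $A$. So it has at most one point of $A$. Thus $A$ splits only at $s$, and $(Z\setminus\{z\})\cup A$ has type $(\sigma_1,\dots,\sigma_j)$.
\end{proof}

\begin{lemma}\label{lem.avoid}
There is a closed copy of $\Fm$ in $\Fm$ in which only essential types occur.
\end{lemma}

\begin{proof}
Build a subtree $S\subseteq\Tm$ without terminal nodes such that:
\begin{enumerate}
\item each level has at most one splitting node, and its immediate successors in $S$ form a tight structure;
\item for each $t\in S$ and each tight $A$, the immediate successors in $S$ of some extension of $t$ form a copy of $A$.
\end{enumerate}
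To do so, treat the countably many pairs $(t,A)$ one at a time. Extend the current top nodes by zeros to a length $l$ for which $A$ embeds into $\bK_l$. Then split one node above $t$ into a copy of $A$, and extend the others by a zero. By (1), only essential types occur in the closed set $[S]$ of branches of $S$.

We show by induction on $|A|$ that each $A\in\K$ has a copy in each nonempty open subset of $[S]$. For tight $A$ this follows from (2). Any other $A$ has a block $I$ with $1<|I|<|A|$. Delete all points of $I$ except one point $x$, and find a copy of the remaining structure in the given open set. Then replace $x$ by a copy of $I$ lying in a sufficiently small cone of $[S]$ around $x$. The result is a copy of $A$.

So $[S]$ is universal. Lemma \ref{lem.Baire}, applied to a constant coloring, embeds $\Fm$ continuously into $[S]$.
\end{proof}

\begin{lemma}\label{lem.tight}
In cases (1)--(3) of Theorem \ref{thm.exact}, every member of $\K$ is tight.
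\end{lemma}

\begin{proof}
Let $A\in\K$, and let $a<b$ be points of $A$. We claim that $A$ can be extended within $\K$ by a new $<$-largest point related differently to $a$ and $b$, and also by a new $<$-least such point.

In case (1), freely amalgamate $A$ over $a$ with a two-point structure in which some relation holds, and put the new point at either end of the order. In case (2), orient the new edges as needed. In case (3), write $\preceq$ for the reflexive partial order. Put the new largest point above exactly the points $x\preceq a$, and the new least point below exactly the points $x\succeq b$. This works because $b\not\preceq a$.

Amalgamate all these extensions over $A$, for all pairs $a<b$, to get $B\in\K$. A block of $B$ containing $a$ and $b$ must contain the two points added for this pair. Being convex, it contains $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exact}]
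Let $d$ be the number of essential types of copies of $H$. Given a coloring of $\binom{G}{H}$, extend it to $[G]^{|H|}$ as before and take $e$ from Theorem \ref{thm.canonical}. By Lemmas \ref{lem.embed} and \ref{lem.avoid}, there is a closed copy of $G$ in $\Fm$ in which only essential types occur. At most $d$ colors occur on the copies of $H$ in its image under $e$.

For the lower bound, Lemma \ref{lem.embed} lets us assume that $G\subseteq\Fm$. Coloring the copies of $H$ by their types is continuous. Every closed copy of $G$ is universal, so by Lemma \ref{lem.persist} it realizes all $d$ essential types. The last assertion of the theorem follows from Lemma \ref{lem.tight}.
\end{proof}

\begin{remark}\label{rem.exact}
By Lemma \ref{lem.avoid}, a type that is not skew, such as the last one in Example \ref{ex.types}, never contributes to the degree. So the types counted in \cite[Theorem 1.8]{DW} must be understood to be skew.

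The nonempty relation in case (1) is also needed. If no relation ever holds, then $\K$ is the class of finite linear orders, and only the structures with at most two points are tight. An essential type of an $n$-element set then amounts to choosing, for each $j=1,\dots,n-1$, which of $j$ branches splits in two. This gives $(n-1)!$ types, and recovers Theorem \ref{thm.Blass} with its sharp bound.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} F. G. Abramson, L. Harrington, \emph{Models without indiscernibles}, J. Symbolic Logic 43 (1978), 572--600.

\bibitem{BBH} V. Bergelson, A. Blass, N. Hindman, \emph{Partition theorems for spaces of variable words}, Proc. London Math. Soc. 68 (1994), 449--476.

\bibitem{Bl} A. Blass, \emph{A partition theorem for perfect sets}, Proc. Amer. Math. Soc. 82 (1981), 271--277.

\bibitem{De} D. Devlin, \emph{Some partition theorems and ultrafilters on $\omega$}, PhD thesis, Dartmouth College, 1979.

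\bibitem{DW} N. Dobrinen, K. Wang, \emph{Big Ramsey degrees in universal inverse limit structures}, arXiv:2012.08736.

\bibitem{HL} J. D. Halpern, H. L\"auchli, \emph{A partition theorem}, Trans. Amer. Math. Soc. 124 (1966), 360--367.

\bibitem{HGK} S. Huber, S. Geschke, M. Kojman, \emph{Partitioning subgraphs of profinite ordered graphs}, Combinatorica 39 (2019), 659--678.

\bibitem{KPT} A. Kechris, V. Pestov, S. Todor\v{c}evi\'c, \emph{\Fraisse\ limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. 15 (2005), 106--189.

\bibitem{LSV} C. Laflamme, N. W. Sauer, V. Vuksanovic, \emph{Canonical partitions of universal structures}, Combinatorica 26 (2006), 183--205.

\bibitem{Ma} D. Ma\v{s}ulovi\'c, \emph{Big Ramsey combinatorics of the Cantor set and a simple proof of Blass' perfect set theorem}, arXiv:2602.18836.

\bibitem{My} J. Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. 55 (1964), 139--147.

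\bibitem{NR77} J. Ne\v{s}et\v{r}il, V. R\"odl, \emph{Partitions of finite relational and set systems}, J. Combin. Theory Ser. A 22 (1977), 289--312.

\bibitem{NR83} J. Ne\v{s}et\v{r}il, V. R\"odl, \emph{Ramsey classes of set systems}, J. Combin. Theory Ser. A 34 (1983), 183--201.

\bibitem{PTW} M. Paoli, W. T. Trotter, J. W. Walker, \emph{Graphs and orders in Ramsey theory and in dimension theory}, in: Graphs and Order (I. Rival, ed.), 1985, 351--394.

\bibitem{To} S. Todor\v{c}evi\'c, \emph{Introduction to Ramsey spaces}, Annals of Mathematics Studies 174, Princeton University Press, 2010.

\bibitem{Zh} Y. Y. Zheng, \emph{A collection of topological Ramsey spaces of trees and their application to profinite graph theory}, Arch. Math. Logic 57 (2018), 939--952.

\bibitem{Zu} A. Zucker, \emph{Topological dynamics of automorphism groups, ultrafilter combinatorics, and the Generic Point Problem}, Trans. Amer. Math. Soc. 368 (2016), 6715--6740.

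\end{thebibliography}

\end{document}
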